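\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\SL}{SL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}

\title{A short proof of the regularity theorems for\\ fractional integrals of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Pastor's determination of three H\"older exponents, at every real point, for the fractional integrals of a modular form and for their real and imaginary parts. A single argument covers rational and irrational points. It uses no approximate functional equation, no wavelet inversion and no Phragm\'en--Lindel\"of principle. The differentiability at rational points and the spectrum of singularities follow.
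\end{abstract}

\section{Introduction}

Weierstrass attributed to Riemann the claim that the continuous function
\begin{equation}\label{eq:riemann}
\varphi(x)=\sum_{n\ge1}\frac{\sin(\pi n^2x)}{n^2}
\end{equation}
has no derivative anywhere. Hardy \cite{hardy} confirmed this at irrational points, but Gerver \cite{gerver,gerver2} found that the derivative exists exactly at the quotients of two odd integers. After the work of Duistermaat \cite{duistermaat} and of Holschneider and Tchamitchian \cite{ht}, Jaffard \cite{jaffard} computed the H\"older exponent of $\varphi$ at every point. These last three papers exploit the fact that $\varphi$ comes from integrating Jacobi's theta function, a modular form of weight $1/2$.

Any modular form $f$ of weight $r>0$ can be integrated $\alpha$ times in the same way. The resulting function $f_\alpha$ was studied in restricted ranges by Chamizo \cite{chamizo} and by Chamizo, Petrykiewicz and Ruiz-Cabello \cite{cpr}. Pastor \cite{pastor} then determined its H\"older exponents everywhere, for every $\alpha$ for which the series converges on the whole line.

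His proof needs two separate tools. The first is a wavelet criterion, which only detects exponents smaller than $\alpha$. The second is an approximate functional equation for $f_\alpha$. It handles the rationals at which $f$ is cuspidal, where the exponent $2\alpha-r$ may exceed $\alpha$. To show that $f_\alpha$ and its real and imaginary parts have no extra derivative on any interval, he also uses a lower bound for the mean square of the Fourier coefficients and the Hilbert transform. Broucke and Vindas \cite[\S5]{bv} later simplified the computation of the pointwise exponent at irrational points. Taking Pastor's bounds for $f$ as given, they replace wavelets by contour integration and the Phragm\'en--Lindel\"of principle, with separate cases for integral and non-integral $\alpha$.

Here the whole result is deduced from two short propositions. Write $y=\Im z$, and let $\beta(x)$ be the pointwise exponent of $f_\alpha$ at $x$.
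\begin{itemize}
\item A bound $f(x+z)\ll y^{-A}|z|^B$ with $A<\alpha$ gives $\beta(x)\ge\alpha-A+B$.
\item A sequence $z\to0$ with $|z|\ll y^\rho$ and $|f(x+z)|\gg y^{-\mu}$ gives $\beta(x)\le s$, where $s=(\alpha-\mu)/\rho$. It even rules out approximation by a polynomial with error $o(|h|^s)$.
\end{itemize}
Neither statement restricts the size of the exponent. Cuspidal rationals can therefore be treated like all other points, and the exact transformation law of $f$ takes the place of the approximate one for $f_\alpha$. The $o(|h|^s)$ in the second statement settles every question of non-differentiability that arises, so the mean square bound and the Hilbert transform are not needed either.

Several ingredients are borrowed. Reading the irregularity of a Fourier series from its growth in the upper half-plane goes back to Hardy \cite{hardy}. Our propositions are local versions of the two halves of the wavelet criterion of \cite{ht,jaffard}, and the kernel in the second one is the wavelet used in \cite{petrykiewicz,cpr,pastor}. The first is close in spirit to the argument of \cite{bv}, where the kernel is expanded instead of $f$. Testing $f$ along a horocycle at a cuspidal rational is an idea of \cite[Theorem 3.3]{cpr}, where it is applied to cusp forms with $\alpha\ge1+[2\alpha-r]$. The bounds for $f$ are streamlined forms of those in \cite{chamizo,pastor}. What we add is the removal of the ceiling on the exponent, together with the observation that nothing else is then required. All of these ingredients are proved below.

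The results are stated in \S\ref{sec:results}. In \S\ref{sec:lemmas} we estimate $f$, in \S\ref{sec:tools} we prove the two propositions, and in \S\ref{sec:proofs} we combine them. The spectrum of singularities is computed in \S\ref{sec:spectrum}, and \S\ref{sec:riemann} returns to $\varphi$.

\section{Notation and main results}\label{sec:results}

We write $F\ll G$ for $F=O(G)$, and $F\asymp G$ when $F\ll G\ll F$. The integer and fractional parts of $s$ are $[s]$ and $\{s\}$. The letter $y$ denotes the imaginary part of a point $z$ of the upper half-plane $\HH$, while $x$ is the real point under study. Fractions $p/q$ are reduced, with $q\ge1$.

Let $u$ be continuous on $\R$. We say that $u\in\cC^s(x)$ if $u(x+h)-P(h)\ll|h|^s$ as $h\to0$ for some polynomial $P$. For $0\le s\le1$, we say that $u\in\cC^{k,s}(x)$ if $u^{(k)}$ exists and is continuous near $x$, and
\[u^{(k)}(x+h)-u^{(k)}(x)\ll|h|^s.\]
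If this holds locally uniformly for $x$ in an open interval $I$, we write $u\in\cC^{k,s}(I)$. The subscript $\log$ allows an extra factor $\log(1/|h|)$. The three H\"older exponents of $u$ are
\begin{align*}
\beta(x)&=\sup\{s:u\in\cC^s(x)\},\\
\beta^*(x)&=\sup\{k+s:u\in\cC^{k,s}(x)\},\\
\beta^{**}(x)&=\sup\{k+s:u\in\cC^{k,s}(I)\text{ for some }I\ni x\}.
\end{align*}

Throughout, $f$ is a nonzero modular form of real weight $r>0$ for a subgroup $\Gamma$ of finite index in $\SL_2(\Z)$, with any unimodular multiplier system. We recall the standard facts that we use (see \cite{rankin}). For $\gamma\in\SL_2(\Z)$ with bottom row $(c,d)$, the function $f^\gamma(z)=(cz+d)^{-r}f(\gamma z)$ is again such a form, and $|f^\gamma|$ depends only on the coset $\Gamma\gamma$. Each of these forms has an expansion in nonnegative frequencies, which for $f$ itself reads
\begin{equation}\label{eq:fourier}
f(z)=\sum_{n\ge0}a_ne^{i\lambda_nz},\qquad\lambda_n=\frac{2\pi(n+\kappa)}{m}.
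\end{equation}
Here $m$ is the width of the cusp $\infty$ and $0\le\kappa<1$. We let $f(\infty)$ be the limit of $f$ as $y\to\infty$, and put $g=f-f(\infty)$. The function $g$ and its derivatives decay exponentially as $y\to\infty$, uniformly in $\Re z$.

The cusp $\gamma\infty$ is \emph{cuspidal} if $f^\gamma(\infty)=0$, and $f$ is a \emph{cusp form} if every cusp is cuspidal. Put $\alpha_0=r/2$ for cusp forms and $\alpha_0=r$ otherwise; this number is the same for all the $f^\gamma$. For $\alpha>0$ the fractional integral of $f$ is the series
\begin{equation}\label{eq:series}
f_\alpha(x)=\sum_{\lambda_n>0}\frac{a_n}{(n+\kappa)^\alpha}e^{i\lambda_nx}.
\end{equation}
We abbreviate $C_\alpha=(2\pi/m)^\alpha/\Gamma(\alpha)$. In the statements below, $u$ is any one of $f_\alpha$, $\Re f_\alpha$, $\Im f_\alpha$, and the exponents are those of $u$.

\begin{theorem}[Global regularity]\label{thm:global}\leavevmode
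\begin{enumerate}
\item For $0<\alpha\le\alpha_0$, the series \eqref{eq:series} diverges on a dense set.
\item For $\alpha>\alpha_0$, it converges uniformly on $\R$. Its sum belongs to the space $\cC^{[\alpha-\alpha_0],\{\alpha-\alpha_0\}}(\R)$ when $\alpha-\alpha_0\notin\Z$, and to $\cC^{\alpha-\alpha_0-1,1}_{\log}(\R)$ when $\alpha-\alpha_0\in\Z$.
\item For $0<\alpha-\alpha_0\le1$, the points where $u$ has no derivative are dense. In particular $u\notin\cC^{1,0}(I)$ for every $I$.
\end{enumerate}
\end{theorem}

The assertions on convergence are due to Chamizo \cite{chamizo}. From now on $\alpha>\alpha_0$ unless we say otherwise. The next two theorems together form the main result of \cite{pastor}.

\begin{theorem}[Local regularity at rationals]\label{thm:rat}
Let $x$ be rational.
\begin{enumerate}
\item $\beta(x)$ equals $2\alpha-r$ if $x$ is cuspidal, and $\alpha-r$ if it is not.
\item For a cusp form, $\beta^*(x)=[\alpha-r/2]+\min(1,2\{\alpha-r/2\})$. For any other form,
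\[\beta^*(x)=\begin{cases}[\alpha-r]+\min(1,2\{\alpha-r\}+r)&\text{if $x$ is cuspidal and }\alpha-r\notin\Z,\\ \alpha-r&\text{otherwise.}\end{cases}\]
\item $\beta^{**}(x)=\alpha-\alpha_0$.
\item If $x$ is not cuspidal and $\alpha-r\le1$, then $u$ has no derivative at $x$. If $x$ is cuspidal, then $u$ has a derivative at $x$ exactly when $\alpha>(r+1)/2$, and then
\begin{equation}\label{eq:derivative}
f_\alpha'(x)=C_\alpha\int_0^\infty t^{\alpha-1}f'(x+it)\,dt.
\end{equation}
\end{enumerate}
\end{theorem}

When $f$ is not a cusp form and $x$ is irrational, define
\[\tau_x=\sup\big\{\tau:|x-p/q|\le q^{-\tau}\text{ for infinitely many non-cuspidal }p/q\big\}.\]
We shall see that $2\le\tau_x\le\infty$.

\begin{theorem}[Local regularity at irrationals]\label{thm:irrat}
Let $x$ be irrational.
\begin{enumerate}
\item For a cusp form, all three exponents at $x$ equal $\alpha-r/2$.
\item For any other form, $\beta(x)=\alpha-r+r/\tau_x$, $\beta^{**}(x)=\alpha-r$, and
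\[\beta^*(x)=\begin{cases}[\alpha-r]+\min(1,\{\alpha-r\}+r/\tau_x)&\text{if }\alpha-r\notin\Z,\\ \alpha-r&\text{otherwise.}\end{cases}\]
\end{enumerate}
\end{theorem}

The case of cusp forms in theorem~\ref{thm:irrat} goes back to \cite{cpr}. Finally, let $d(\delta)$ be the Hausdorff dimension of $\{x:\beta(x)=\delta\}$, with $d(\delta)=-\infty$ when this set is empty.

\begin{theorem}[Spectrum of singularities]\label{thm:spectrum}
For a cusp form, $d(\alpha-r/2)=1$. For any other form, $d(\delta)=2+2(\delta-\alpha)/r$ on the interval $[\alpha-r,\alpha-r/2]$. In both cases $d(2\alpha-r)=0$ if some rational is cuspidal, and all remaining values of $d$ are $-\infty$.
\end{theorem}

These are theorems 1, 2, 3 and 6 in the March 2016 arXiv version of \cite{pastor}. We do not need the assumption made there that $\kappa$ is rational. The proviso on cuspidal rationals in theorem~\ref{thm:spectrum} is left implicit there; the Eisenstein series $E_4$, for instance, has none. The approximate functional equation of \cite{pastor} has an interest of its own, but we neither use it nor reprove it.

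\section{Preliminary lemmas}\label{sec:lemmas}

All our estimates for $f$ come from the following description.

\begin{lemma}[Size near a cusp]\label{lem:size}
For a fraction $p/q$ write $v=y/|qz-p|^2$. There are a constant $Y\ge1$ and numbers $\nu=\nu_{p/q}\ge0$, taking finitely many values and vanishing exactly at the non-cuspidal rationals, such that
\[f(z)\ll\frac{e^{-\nu v}}{|qz-p|^r}\quad\text{if }v\ge\tfrac12,\qquad|f(z)|\asymp\frac{e^{-\nu v}}{|qz-p|^r}\quad\text{if }v\ge Y,\]
uniformly in $z$ and $p/q$. Every $z$ with $y<1/2$ has $v\ge1/2$ for some $p/q$.
\end{lemma}

\begin{proof}
Take $\gamma\in\SL_2(\Z)$ with first column $(p,q)$. Then
\begin{equation}\label{eq:exact}
|f(z)|=|qz-p|^{-r}\,|f^\gamma(\gamma^{-1}z)|,\qquad\Im(\gamma^{-1}z)=v.
\end{equation}
There are finitely many functions $|f^\gamma|$. Both estimates follow on factoring out the first nonzero term of the expansion of $f^\gamma$, whose frequency we call $\nu$. The last assertion holds because the standard fundamental domain of $\SL_2(\Z)$ lies above height $1/2$.
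\end{proof}

Let $y<1/2$ and choose $p/q$ with $v\ge1/2$. The lemma gives
\begin{equation}\label{eq:two}
f(z)\ll\begin{cases}y^{-r/2}v^{r/2}e^{-\nu v}\ll y^{-r/2}&\text{if $p/q$ is cuspidal,}\\|qz-p|^{-r}\le y^{-r}&\text{otherwise.}\end{cases}
\end{equation}
Since $g$ decays exponentially, it follows that
\begin{equation}\label{eq:g}
g(z)\ll y^{-A}\quad\text{on all of $\HH$, for each }A\ge\alpha_0.
\end{equation}

The next lemma is a known consequence of a result of Hedlund, as noted in \cite{pastor}. We give a direct proof.

\begin{lemma}\label{lem:tau}
If $f$ is not a cusp form, then $\tau_x\ge2$ for every irrational $x$. In particular the non-cuspidal rationals are dense.
\end{lemma}

\begin{proof}
By Dirichlet's theorem, $|qx-p|\le1/q$ for infinitely many $p/q$. Complete $(p,q)$ to a matrix $\gamma\in\SL_2(\Z)$ whose second column $(p',q')$ has $0\le q'<q$. Then $|q'x-p'|\le2/q$.

Fix $\gamma_0\in\SL_2(\Z)$ with $\gamma_0\infty$ non-cuspidal. As there are finitely many cosets, $\gamma\eta\in\Gamma\gamma_0$ for some $\eta$ in a fixed finite subset of $\SL_2(\Z)$. The first column $(p_1,q_1)$ of $\gamma\eta$ represents a non-cuspidal cusp, and it is a bounded combination of the columns of $\gamma$. Hence $q_1\ll q$ and $0<|q_1x-p_1|\ll1/q$. So $|q_1|\to\infty$ with $q$, and $x-p_1/q_1\ll q_1^{-2}$.
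\end{proof}

\begin{lemma}[Upper bounds]\label{lem:upper}
The estimate
\begin{equation}\label{eq:AB}
f(x+z)\ll y^{-A}|z|^B\qquad(z\in\HH,\ |z|<1/2)
\end{equation}
holds with the following pairs $(A,B)$:
\begin{enumerate}
\item $(\alpha_0,0)$, uniformly in $x\in\R$;
\item $(A,2A-r)$ for any $A\ge\alpha_0$, if $x$ is a cuspidal rational;
\item $(r,r/\tau)$ for any $\tau>\tau_x$, if $f$ is not a cusp form and $x$ is irrational.
\end{enumerate}
\end{lemma}

\begin{proof}
1) This is \eqref{eq:two}.

2) Let $x=p/q=\gamma\infty$. As $f^\gamma(\infty)=0$, we may apply \eqref{eq:g} to $f^\gamma$ itself. Then \eqref{eq:exact} gives $f(x+z)\ll|z|^{-r}(y/|z|^2)^{-A}$.

3) Apply \eqref{eq:two} at the point $x+z$. If $p/q$ is cuspidal, we are done, because $y^{-r/2}\le y^{-r}|z|^{r/\tau}$ when $\tau\ge2$. Otherwise put $\ell=|x+z-p/q|$. Since $\tau>\tau_x$, and both $\ell$ and $|z|$ are at least $y$,
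\[q^{-\tau}\ll|x-p/q|\le|z|+\ell\le2|z|\ell/y.\]
Therefore $(q\ell)^{-1}\ll(|z|/y)^{1/\tau}\ell^{1/\tau-1}\le|z|^{1/\tau}/y$. It remains to recall that $f(x+z)\ll(q\ell)^{-r}$.
\end{proof}

We say that a pair $(\mu,\rho)$ \emph{occurs at $x$} if there is a sequence $z\to0$ in $\HH$ along which
\[|z|\ll y^\rho\qquad\text{and}\qquad|f(x+z)|\gg y^{-\mu}.\]

\begin{lemma}[Lower bounds]\label{lem:lower}
The following pairs occur at $x$:
\begin{enumerate}
\item $(r,1)$, if $x$ is a non-cuspidal rational;
\item $(r/2,1/2)$, if $x$ is rational;
\item $(r/2,1)$, if $x$ is irrational;
\item $(r-r/\tau,1)$, if $f$ is not a cusp form, $x$ is irrational and $2<\tau<\tau_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the second estimate of lemma~\ref{lem:size} at $x+z$, always with $v\ge Y$ and $\nu v$ bounded. It then says that $|f(x+z)|\asymp|q(x+z)-p|^{-r}$.

For 1) and 2) let $x=p/q$. In 1) take $z=iy$, so that $v\to\infty$ and $\nu=0$. In 2) let $z\to0$ along the circle $y=Yq^2|z|^2$, on which $v=Y$ and $|z|\asymp y^{1/2}$.

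For 3) and 4) take $x+z=p/q+iy$, so that $v=1/(q^2y)$ and the estimate reads $|f(x+z)|\asymp(qy)^{-r}$. In 3) use the fractions with $|x-p/q|\le q^{-2}$ and set $y=1/(Yq^2)$. In 4) use the non-cuspidal fractions with $|x-p/q|\le q^{-\tau}$ and set $y=q^{-\tau}$. In both cases $|z|\ll y$.
\end{proof}

Let $D$ be the set of irrationals if $f$ is a cusp form, and the set of non-cuspidal rationals otherwise. By lemmas~\ref{lem:tau} and \ref{lem:lower}, $D$ is dense and $(\alpha_0,1)$ occurs at each of its points.

\section{Growth and regularity}\label{sec:tools}

The series \eqref{eq:series} converges absolutely at every $z\in\HH$, and termwise integration gives
\begin{equation}\label{eq:direct}
f_\alpha(z)=C_\alpha\int_0^\infty t^{\alpha-1}g(z+it)\,dt.
\end{equation}
By \eqref{eq:g}, $g(z+it)\ll\min(t^{-\alpha_0},t^{-\alpha-1})$ for all $y\ge0$. So the integral extends $f_\alpha$ to a bounded continuous function on $\HH\cup\R$. For now, $f_\alpha(x)$ means this boundary value. We check in \S\ref{sec:proofs} that it is the sum of the series.

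\begin{proposition}\label{prop:regular}
Suppose that \eqref{eq:AB} holds with $0\le A<\alpha$ and $B\ge0$. Put $s=\alpha-A+B$, and let $N$ be the largest integer less than $s$. Then for real $h$ with $0<|h|\le1/16$,
\[f_\alpha(x+h)=\sum_{j=0}^Nb_jh^j+O(|h|^s),\qquad b_j=\frac{C_\alpha}{j!}\int_0^\infty t^{\alpha-1}g^{(j)}(x+it)\,dt,\]
with an extra factor $\log(1/|h|)$ in the error if $s\in\Z$. In particular $\beta(x)\ge s$. The implied constant depends on $x$ only through the one in \eqref{eq:AB}.
\end{proposition}

\begin{proof}
For $t\le1/4$, the hypothesis gives $f(x+z)\ll t^{s-\alpha}$ on the disc $|z-it|\le t/2$. By Cauchy's inequalities,
\begin{equation}\label{eq:cauchy}
f^{(j)}(x+it)/j!\ll t^{s-\alpha}(2/t)^j\qquad\text{uniformly in }j\ge0.
\end{equation}
Hence the integrals $b_j$ converge for $j\le N$. Let
\[R_t(h)=f(x+it+h)-\sum_{j=0}^Nf^{(j)}(x+it)\frac{h^j}{j!},\]
which does not change if $f$ is replaced by $g$. By \eqref{eq:direct}, the error to be estimated is $C_\alpha\int_0^\infty t^\alpha R_t(h)\,dt/t$. We have
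\[t^\alpha R_t(h)\ll\begin{cases}t^{\alpha-A}|h|^B+t^{s-N}|h|^N&0<t\le4|h|,\\ t^{s-N-1}|h|^{N+1}&4|h|\le t\le1/4,\\ t^{-1}|h|^{N+1}&t\ge1/4.\end{cases}\]
In the first range we bounded each term of $R_t$ by \eqref{eq:AB} or \eqref{eq:cauchy}. In the second we summed the tail of the Taylor series using \eqref{eq:cauchy}. In the third we used Taylor's formula and the decay of $g^{(N+1)}$. Since $A<\alpha$ and $N<s\le N+1$, integration against $dt/t$ gives $O(|h|^s)$ in each range, apart from a logarithm in the second when $s=N+1$.
\end{proof}

For the opposite direction we recover $g$ from $u=\Re(cf_\alpha)$, where $c$ is any nonzero complex number. For $z\in\HH$ let
\[K_z(t)=\big(i(t-z)\big)^{-\alpha-1}=\frac1{\Gamma(\alpha+1)}\int_0^\infty\lambda^\alpha e^{i\lambda z}e^{-i\lambda t}\,d\lambda,\]
a holomorphic function of $t$ in the half-plane $\Im t<y$. By Fourier inversion, $\int_\R e^{i\lambda t}K_z(t)\,dt$ equals $2\pi\lambda^\alpha e^{i\lambda z}/\Gamma(\alpha+1)$ for $\lambda>0$ and vanishes for $\lambda\le0$. Apply this termwise to the absolutely convergent series of $\Re\big(cf_\alpha(x+t+i\varepsilon)\big)$, and let $\varepsilon\to0^+$. By dominated convergence,
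\begin{equation}\label{eq:inverse}
\int_\R u(x+t)K_z(t)\,dt=\frac{\pi c\,C_\alpha}{\alpha}\,g(x+z).
\end{equation}

\begin{proposition}\label{prop:irregular}
Let $u=\Re(cf_\alpha)$ with $c\ne0$. Suppose that $(\mu,\rho)$ occurs at $x$, where $0<\mu<\alpha$ and $0<\rho\le1$, and put $s=(\alpha-\mu)/\rho$. Then no polynomial $P$ satisfies $u(x+h)=P(h)+o(|h|^s)$ as $h\to0$. In particular $\beta(x)\le s$, and $u$ has no derivative at $x$ if $s\le1$.
\end{proposition}

\begin{proof}
Suppose that $P$ exists. Given $\varepsilon>0$, choose $0<\delta\le1/2$ such that $|u(x+t)-P(t)|\le\varepsilon|t|^s$ for $|t|\le\delta$. Let $z$ run through the given sequence, with $|z|\le\delta/2$, and split the integral in \eqref{eq:inverse} as
\[\int_{|t|>\delta}u(x+t)K_z(t)\,dt+\int_{-\delta}^\delta P(t)K_z(t)\,dt+\int_{-\delta}^\delta\big(u(x+t)-P(t)\big)K_z(t)\,dt.\]
The first term is bounded independently of $z$, because $u$ is bounded and $|t-z|\ge|t|/2$. So is the second, whatever the degree of $P$, as we see by moving the path to the lower half of the circle $|t|=\delta$. In the third we have $y\le|t-z|\le1$, and so $|t|\le|z|+|t-z|\ll|t-z|^\rho$. This term is therefore
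\[\ll\varepsilon\int_\R|t-z|^{\rho s-\alpha-1}\,dt=\varepsilon\int_\R|t-z|^{-\mu-1}\,dt\ll\varepsilon y^{-\mu},\]
with constants independent of $\varepsilon$. Thus $f(x+z)=o(y^{-\mu})$ along the sequence, which is a contradiction.
\end{proof}

\section{Regularity theorems}\label{sec:proofs}

The function $f_\alpha$ has any of the regularity properties we consider exactly when its real and imaginary parts both have it. It is therefore enough to treat $u=\Re(cf_\alpha)$ for arbitrary $c\ne0$.

Let $k$ be the largest integer less than $\alpha-\alpha_0$, and put $\alpha'=\alpha-k$, so that $0<\alpha'-\alpha_0\le1$. In $\HH$ we have $f_\alpha^{(j)}=(2\pi i/m)^jf_{\alpha-j}$. For $j\le k$ the right-hand side is continuous up to $\R$, so the identity also holds there. In particular
\begin{equation}\label{eq:reduce}
u^{(k)}=\Re(c'f_{\alpha'})\qquad\text{with }c'=(2\pi i/m)^kc\ne0.
\end{equation}

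\begin{proof}[Proof of theorem~\ref{thm:global}]
1) Suppose that $0<\alpha\le\alpha_0$ and that the series converges at some $x\in D$. The tails $T(\lambda)=\sum_{\lambda_n>\lambda}a_n\lambda_n^{-\alpha}e^{i\lambda_nx}$ are then bounded and tend to $0$. Partial summation gives $g(x+z)=\int_0^\infty T(\lambda)\,d(\lambda^\alpha e^{i\lambda z})$. If $z\to0$ with $|z|\ll y$, the substitution $\xi=\lambda y$ yields
\[y^\alpha g(x+z)\ll\int_0^\infty|T(\xi/y)|\,(\xi^{\alpha-1}+\xi^\alpha)e^{-\xi}\,d\xi\longrightarrow0.\]
This is impossible, since $(\alpha_0,1)$ occurs at $x$.

2) Apply proposition~\ref{prop:regular} to $f_{\alpha'}$ with $(A,B)=(\alpha_0,0)$. It gives $f_{\alpha'}(x+h)-f_{\alpha'}(x)\ll|h|^{\alpha'-\alpha_0}$ uniformly in $x$, with a logarithm if $\alpha'-\alpha_0=1$. By \eqref{eq:reduce}, this is the stated regularity. In particular the $m$-periodic function $e^{-2\pi i\kappa x/m}f_\alpha(x)$ is H\"older continuous, so its Fourier series converges uniformly to it by the Dini--Lipschitz test \cite[Ch.~II, \S10]{zygmund}. Letting $y\to0^+$ in $f_\alpha(x+iy)$ shows that its Fourier coefficients are those of \eqref{eq:series}.

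3) Apply proposition~\ref{prop:irregular} with $(\mu,\rho)=(\alpha_0,1)$ at the points of $D$.
\end{proof}

The next lemma reduces the other two exponents to the pointwise one, as in \cite{cpr,pastor}.

\begin{lemma}\label{lem:stars}
Let $\beta'$ be the pointwise exponent of $u^{(k)}$. For every real $x$,
\[\beta^*(x)=k+\min\big(1,\beta'(x)\big),\qquad\beta^{**}(x)=\alpha-\alpha_0.\]
\end{lemma}

\begin{proof}
By \eqref{eq:reduce} and theorem~\ref{thm:global}, $u^{(k)}$ is continuous, but differentiable on no interval. So $u\notin\cC^{j,s}(x)$ for $j>k$, while for $0<s\le1$ the condition $u\in\cC^{k,s}(x)$ means that $u^{(k)}\in\cC^s(x)$. This proves the first formula.

Theorem~\ref{thm:global} gives $\beta^{**}\ge\alpha-\alpha_0$. Conversely, if $u\in\cC^{j,s}(I)$, then Taylor's formula gives $\beta\ge j+s$ throughout $I$. But $\beta\le\alpha-\alpha_0$ on the dense set $D$, by proposition~\ref{prop:irregular}.
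\end{proof}

\begin{proof}[Proof of theorems~\ref{thm:rat} and \ref{thm:irrat}]
Propositions~\ref{prop:regular} and \ref{prop:irregular} give
\[\alpha-A+B\le\beta(x)\le(\alpha-\mu)/\rho\]
for each pair $(A,B)$ of lemma~\ref{lem:upper} with $A<\alpha$ and each pair $(\mu,\rho)$ of lemma~\ref{lem:lower}. With the following choices the two sides agree, or agree in the limit.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
$x$&$(A,B)$&$(\mu,\rho)$&$\beta(x)$\\
\hline
non-cuspidal rational&$(r,0)$&$(r,1)$&$\alpha-r$\\
cuspidal rational&$(A,2A-r)$, $A\uparrow\alpha$&$(r/2,1/2)$&$2\alpha-r$\\
irrational, $\alpha_0=r/2$&$(r/2,0)$&$(r/2,1)$&$\alpha-r/2$\\
irrational, $\alpha_0=r$&$(r,r/\tau)$, $\tau\downarrow\tau_x$&$(r-r/\tau,1)$, $\tau\uparrow\tau_x$&$\alpha-r+r/\tau_x$\\
\hline
\end{tabular}
\end{center}
In the last row, take $(A,B)=(r,0)$ if $\tau_x=\infty$, and $(\mu,\rho)=(r/2,1)$ if $\tau_x=2$. This determines $\beta$ everywhere.

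Lemma~\ref{lem:stars} gives $\beta^{**}$. It also gives $\beta^*$, because by \eqref{eq:reduce} the exponent $\beta'$ is read from the table with $\alpha'$ in place of $\alpha$. If $\alpha-\alpha_0\in\Z$, then $\beta'\ge\alpha'-\alpha_0=1$, and so $\beta^*=k+1=\alpha-\alpha_0$. Otherwise $k=[\alpha-\alpha_0]$ and $\alpha'=\alpha_0+\{\alpha-\alpha_0\}$, and substitution gives the stated formulas.

It remains to discuss differentiability at a rational $x$. In the first two rows, $(\alpha-\mu)/\rho$ is exactly the entry in the last column. So by proposition~\ref{prop:irregular} there is no derivative when that entry is at most $1$. If $x$ is cuspidal and $2\alpha-r>1$, choose $A\in[\alpha_0,\alpha)$ with $\alpha+A-r>1$. Proposition~\ref{prop:regular} then gives $f_\alpha(x+h)=b_0+b_1h+o(h)$, and $b_1$ is the right-hand side of \eqref{eq:derivative}.
\end{proof}

\section{Spectrum of singularities}\label{sec:spectrum}

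For irrational $x$, define $\omega(x)$ in the same way as $\tau_x$, but allowing all fractions. We use the classical theorem of Jarn\'{\i}k \cite{jarnik} (see also \cite[Ch.~5]{bugeaud}): \emph{for $2\le\tau\le\infty$, the sets $\{x:\omega(x)\ge\tau\}$ and $\{x:\omega(x)=\tau\}$ are nonempty and have Hausdorff dimension $2/\tau$.} As in \cite{pastor}, we transfer it to non-cuspidal fractions by the action of $\SL_2(\Z)$.

\begin{proof}[Proof of theorem~\ref{thm:spectrum}]
By theorems~\ref{thm:rat} and \ref{thm:irrat}, it suffices to show that $E=\{x:\tau_x=\tau\}$ is nonempty and has dimension $2/\tau$, when $f$ is not a cusp form and $2\le\tau\le\infty$. Since $\tau_x\le\omega(x)$, the dimension is at most $2/\tau$.

Suppose that $\omega(x)=\tau$. Choose fractions $p_n/q_n=\gamma_n\infty$, with $\gamma_n\in\SL_2(\Z)$ and $q_n\to\infty$, such that $-\log|x-p_n/q_n|/\log q_n\to\tau$. Let $\gamma_0\infty$ be non-cuspidal. Along a subsequence, the matrices $\gamma_n\gamma_0^{-1}$ lie in a single coset $\eta^{-1}\Gamma$, so the points $\eta(p_n/q_n)$ are non-cuspidal. Near $x$, the map $\eta$ changes distances and denominators by factors bounded above and below. Hence $\tau\le\tau_{\eta x}\le\omega(\eta x)=\tau$, that is, $\eta x\in E$.

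Thus $\{x:\omega(x)=\tau\}$ is covered by the countably many sets $\eta^{-1}E$, each of which has the same dimension as $E$.
\end{proof}

\section{Riemann's example}\label{sec:riemann}

For $\theta(z)=\sum_{n\in\Z}e^{\pi in^2z}$ we have $r=1/2$ and $m=2$, and the cuspidal rationals are the quotients of two odd integers (see \cite{duistermaat}). The function \eqref{eq:riemann} is $\varphi=\frac12\Im\theta_1$. Its pointwise exponent is therefore $3/2$ at these rationals, $1/2$ at the other rationals, and $1/2+1/(2\tau_x)$ at an irrational $x$, which is Jaffard's theorem. At a cuspidal rational, \eqref{eq:derivative} gives
\[\theta_1'(x)=\pi\int_0^\infty\theta'(x+it)\,dt=-i\pi,\]
and we recover Gerver's value $\varphi'(x)=-\pi/2$.

\end{document}
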